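\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aop}{\mathcal{A}}
\newcommand{\Cop}{\mathcal{C}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\Sop}{\mathcal{S}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\wto}{\rightharpoonup}

\title[Recovering the wave speed from one measurement]{A simpler proof of the generic recovery of the wave speed from one measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Acosta showed that, under the geometric control condition, the contrast between two wave speeds solves a Fredholm equation which is generically invertible and yields a Lipschitz stability estimate. We give a simpler proof. The compactness behind the result follows from one integration by parts in time and Rellich's theorem. The same argument shows that the Fredholm operator is norm continuous in the wave speed, which makes the stability constant locally uniform.
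\end{abstract}

\maketitle

\section{Introduction}

Acoustic imaging of an anisotropic medium leads to the equation
\[
\partial_t^2 w=\Aop_{c^{-2}g}w,\qquad \Aop_g w=\mu^{-1}\operatorname{div}_g(\mu\nabla_g w).
\]
The smooth metric $g$ and the smooth weight $\mu>0$ are known. The speed $c>0$ is to be found from the boundary data of a wave whose initial profile is known. Two methods have been used for problems of this type.
\begin{itemize}
\item[(i)] Carleman estimates, starting with \cite{BK}, give uniqueness and stability under convexity hypotheses. See \cite{IY,SU}, and \cite{MZ,Mor} for recent work in which the initial source is also unknown.
\item[(ii)] Exact controllability reduces the problem to a Fredholm equation and gives generic results. This method goes back to Puel and Yamamoto \cite{PY}. Acosta \cite{Ac} applied it to the speed, assuming only the geometric control condition.
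\end{itemize}

We reprove the three main theorems of \cite{Ac}, of which we know no other proof. They rest on the compactness of the map $\xi\mapsto\int_0^\tau a\,\partial_t\xi\,dt$, where $\xi$ is a controlled wave and $a$ is a coefficient. In \cite{Ac} one derives a wave equation for $a\,\partial_t\xi$, integrates it to an elliptic problem, splits that problem in two, and applies $H^2$ and $H^{3/2}$ regularity to the pieces. Our argument differs as follows.
\begin{itemize}
\item[(a)] The wave $\xi$ is in $H^1$ and vanishes at $t=0$ and $t=\tau$. So the integral equals $-\int_0^\tau\xi\,\partial_t a\,dt$, and Rellich's theorem applies. No differential equation is used. This suffices for Main Theorems \ref{M1} and \ref{M2}.
\item[(b)] Main Theorem \ref{M3} needs one more derivative. The basic $H^1$ estimate for the Dirichlet problem supplies it.
\item[(c)] In \cite{Ac} the uniformity of the stability constant is deduced from norm continuity of the control operators in $c$. That step is not justified: wave propagators are not norm continuous in the speed, and for interior controls neither is the optimal control operator \cite[Thm.~1.14]{BDL0}. We need only weak continuity. Lemmas \ref{L.cont} and \ref{L.unif} carry out this repair. They are longer than the paragraphs they replace, and the results for a fixed speed do not use them. Remark \ref{R.unif} states a limitation of the uniformity for $n\ge3$.
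\end{itemize}

The recovery equation and the deformation used for genericity are Acosta's. Trading a time derivative of the source for compactness is a familiar idea; compare the use of Duhamel's formula in \cite{SU}. Section \ref{S.control} lists the results we quote, Section \ref{S.inverse} states the theorems, and Section \ref{S.proof} proves them.

\section{Background on Control Theory}\label{S.control}

Let $\Omega\subset\mathbb{R}^n$, $n\ge2$, be a smooth bounded domain, let $\Gamma\subset\partial\Omega$ be open with smooth boundary, and put $Q=(0,\tau)\times\Omega$. Speeds are positive functions in $C^2(\cO)$. A dot denotes $\partial_t$, and $\nu$ is the outward normal. We write
\[
A_c=\Aop_{c^{-2}g},\qquad N=\nu\cdot\nabla_{c^{-2}g},\qquad \Pop v=\int_0^\tau v(t,\cdot)\,dt .
\]
Inner products and adjoints in $H^0=L^2$ are taken with the weight $\rho=\mu\det(c^{-2}g)^{1/2}$, which makes $A_c$ symmetric.

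We use the standard finite energy theory \cite{LLT}. A source in $H^0(Q)$, Cauchy data in $H^1\times H^0$ and compatible Dirichlet data in $H^1((0,\tau)\times\partial\Omega)$ determine a solution $y\in C([0,\tau];H^1)\cap C^1([0,\tau];H^0)$ with $Ny\in H^0$. The bounds come from energy and multiplier identities and are locally uniform in $c$. Consequently, if $c_k\to c$ in $C^2$ and the data converge weakly, or strongly, then so do the solutions and their Cauchy data at each time. For weak convergence, pass to the limit in the equation. For strong convergence, assume by density that $y\in H^2(Q)$ and apply the bound to the source $(A_{c_k}-A_c)y$.

\begin{assumption}[GCC]\label{A.gcc}
Every unit speed ray (generalized geodesic) of $(\cO,c^{-2}g)$ meets $\Gamma$ at a nondiffractive point during the time interval $(0,\tau)$.
\end{assumption}

A contact is nondiffractive if the unreflected geodesic leaves $\cO$ there \cite{BLR}. By compactness of the set of rays, the assumption persists for some open $\Gamma'\Subset\Gamma$ and some $\tau'<\tau$.

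Fix a Hilbert norm on $Z=H^1_0((0,\tau)\times\Gamma)$. For $\zeta\in Z$, extended by zero, let $\xi$ solve
\begin{equation}\label{E.xi}
\ddot\xi=A_c\xi\ \text{ in }Q,\qquad \xi=\zeta\ \text{ on }(0,\tau)\times\partial\Omega,\qquad \xi(\tau)=\dot\xi(\tau)=0,
\end{equation}
and put $E_c\zeta=(\xi(0),\dot\xi(0))$.

\begin{theorem}[Controllability \cite{BLR}]\label{T.control}
Under Assumption \ref{A.gcc}, the map $E_c:Z\to H^1_0(\Omega)\times H^0(\Omega)$ is onto.
\end{theorem}

This is also the starting point of \cite{Ac}. In \cite{BLR} the coefficients are smooth; Lemma \ref{L.unif} includes the case of $C^2$ speeds.

\begin{definition}[Control operators]
For $\phi\in H^0(\Omega)$, let $\zeta$ be the solution of $E_c\zeta=(0,\phi)$ of least norm, and let $\xi$ solve \eqref{E.xi}. Set $\Cop\phi=\dot\zeta$ and $\Sop\phi=\dot\xi$.
\end{definition}

The maps $\phi\mapsto\zeta\in Z$ and $\phi\mapsto\xi\in H^1(Q)$ are linear and bounded, and
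\begin{equation}\label{E.ends}
\xi(0)=\xi(\tau)=0 .
\end{equation}

The next result enters only in Lemma \ref{L.unif}. A \emph{free wave} is a finite energy solution with zero source and zero Dirichlet data. We write $|y|$ for its energy norm.

\begin{theorem}[Observability {\cite[Thm.~1.8]{BDL}}]\label{T.obs}
Consider a smooth bounded domain with a $C^2$ metric and a smooth positive weight. Suppose that an open part $\Gamma'$ of its boundary satisfies the GCC in time $\tau'$, and let $J$ be an interval longer than $\tau'$. Then for each metric close enough to the given one in the Lipschitz norm, there is a constant $C$ such that its free waves satisfy $|y|\le C\|Ny\|_{H^0(J\times\Gamma')}$.
\end{theorem}

Here $C$ is allowed to depend on the perturbed metric.

\section{Inverse Problem and Recovery Equation}\label{S.inverse}

Let $w,\tilde w\in\bigcap_{j=0}^2C^j([0,\tau];H^{2-j}(\Omega))$ solve the wave equations with speeds $c,\tilde c$, Cauchy data $(\alpha,\beta),(\alpha,\tilde\beta)$ at $t=0$, and the same Dirichlet data $\gamma$. The velocities $\beta$ and $\tilde\beta$ may differ. Put $\lambda=Nw$ and $\tilde\lambda=N\tilde w$ on $(0,\tau)\times\Gamma$, and
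\[
m=\lambda-\tilde\lambda,\qquad f=c^2-\tilde c^2,\qquad \sigma=\Aop_g\tilde w,\qquad \Sigma=\tfrac{2-n}{2}\nabla_g\tilde w .
\]
The values $\sigma_0,\Sigma_0$ of the source factors at $t=0$ depend only on $\alpha$. Since $A_c=c^2\Aop_g+\frac{2-n}{2}\nabla c^2\cdot\nabla_g$, the difference $u=w-\tilde w$ satisfies
\[
\ddot u-A_cu=F:=\sigma f+\Sigma\cdot\nabla f,\qquad u(0)=0,\qquad u|_{\partial\Omega}=0,\qquad Nu|_\Gamma=m .
\]

\begin{problem}[Inverse Problem]
Determine $f$ from $m$, $\sigma$ and $\Sigma$. In particular, show that $\lambda=\tilde\lambda$ implies $c=\tilde c$.
\end{problem}

Under the hypotheses below, $F\in C^1([0,\tau];H^0)$. So $\dot u$ is a finite energy solution with source $\dot F$ and Cauchy data $(\beta-\tilde\beta,F(0))\in H^1_0\times H^0$. For $\zeta\in C_c^\infty((0,\tau)\times\Gamma)$, Green's formula for $\dot u$ and $\dot\xi$ gives
\[
\la F(0),\dot\xi(0)\ra+\la\dot F,\dot\xi\ra+\la\dot m,\dot\zeta\ra=\la\beta-\tilde\beta,A_c\xi(0)\ra .
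\]
If the right side is read as a pairing of $H^1_0$ with $H^{-1}$, every term is continuous in $\zeta\in Z$. We may therefore insert the control associated with $\phi$, and the right side vanishes by \eqref{E.ends}. As $\phi$ is arbitrary, we obtain Acosta's recovery equation
\begin{equation}\label{E.rec}
[\Sigma_0+\Pop\dot\Sigma\Sop]^*\nabla f+[\sigma_0+\Pop\dot\sigma\Sop]^*f=-\Cop^*\dot m .
\end{equation}

We call a stability constant \emph{locally uniform} if, with $\alpha$ fixed, one value serves for all $c$ in a $C^2$ neighborhood of the given speed, all source factors near the given ones in the norm of the theorem, and all $\tilde c$.

\begin{main}\label{M1}
Let Assumption \ref{A.gcc} hold. Consider those $\sigma\in C^1([0,\tau];C(\cO))$ for which $|\sigma_0|\ge\delta$ for some $\delta>0$. For each of them, $\sigma_0+\Pop\dot\sigma\Sop$ is Fredholm on $H^0(\Omega)$. This operator and its adjoint are boundedly invertible for $\sigma$ in an open dense subset $\U$.

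If $n=2$ and $\sigma\in\U$, the inverse problem has a unique solution, and
\[
\|c^2-\tilde c^2\|_{H^0(\Omega)}\le C\|\lambda-\tilde\lambda\|_{H^1([0,\tau];H^0(\Gamma))}
\]
with $C$ locally uniform. The constant also stays bounded when $c$ and $\tilde c$ both range over small $C^2$ neighborhoods and $\sigma\in C^1([0,\tau];C(\cO))$ is generated by $\tilde c$ from fixed smooth data $(\alpha,\tilde\beta,\gamma)$.
\end{main}

For $n\ge3$, first use $n+1$ illuminations. Let $M$ be the square matrix whose $i$th row is the pair $(\Sigma,\sigma)$ of the $i$th illumination. Put $M_0=M|_{t=0}$ and $K_{ij}=(\Pop\dot M_{ij}\Sop)^*$.

\begin{main}\label{M2}
Let Assumption \ref{A.gcc} hold. Consider those $M$ with entries in $C^1([0,\tau];C(\cO))$ for which $|\det M_0|\ge\delta$ for some $\delta>0$. For each of them, $M_0+K$ is Fredholm on $H^0(\Omega)^{n+1}$. It is boundedly invertible for $M$ in an open dense subset $\U$. If $M\in\U$, the inverse problem has a unique solution, and
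\[
\|c^2-\tilde c^2\|_{H^1(\Omega)}\le C\sum_{i=1}^{n+1}\|\lambda_i-\tilde\lambda_i\|_{H^1([0,\tau];H^0(\Gamma))}
\]
with $C$ locally uniform.
\end{main}

One illumination is enough if the flow of $\Sigma_0$ crosses the domain.

\begin{assumption}\label{A.flow}
We have $\Sigma_0\cdot\nu<0$ on $\Gamma$ and $\Sigma_0\cdot\nu>0$ on $\partial\Omega\setminus\overline\Gamma$. Each point of $\Omega$ lies on an integral curve of $\Sigma_0$ that runs in $\cO$ from $\Gamma$ to $\partial\Omega\setminus\Gamma$ in time at most $L$.
\end{assumption}

In \cite{Ac} the curves have finite length and $|\Sigma_0|\ge\delta$. We read this as a common bound on the lengths, as the Poincar\'e inequality there requires, and we keep $L$ fixed when $\Sigma$ varies. By compactness, a common $L$ exists automatically near any field none of whose curves stays in $\cO$ forever.

Let $\Hsp$ be the completion of $\{v\in C^\infty(\cO):v|_\Gamma=0\}$ in the norm $\|\Sigma_0\cdot\nabla v\|_{H^0(\Omega)}$. Write $\operatorname{div}_\rho X=\rho^{-1}\nabla\cdot(\rho X)$.

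\begin{main}\label{M3}
Let Assumption \ref{A.gcc} hold. Consider the pairs
\[
(\sigma,\Sigma)\in C^1([0,\tau];C(\cO))\times C^2([0,\tau];C^1(\cO))^n
\]
that satisfy Assumption \ref{A.flow}. For each of them, the operator
\begin{equation}\label{E.op3}
[\Sigma_0\cdot\nabla+\sigma_0]-(\operatorname{div}_\rho\Pop\dot\Sigma\Sop)^*+(\Pop\dot\sigma\Sop)^*:\Hsp\to H^0(\Omega)
\end{equation}
is Fredholm. It is boundedly invertible for $(\sigma,\Sigma)$ in an open dense subset $\U$. If $(\sigma,\Sigma)\in\U$ and $c=\tilde c$ on $\Gamma$, the inverse problem has a unique solution, and
\[
\|c^2-\tilde c^2\|_{\Hsp}\le C\|\lambda-\tilde\lambda\|_{H^1([0,\tau];H^0(\Gamma))}
\]
with $C$ locally uniform.
\end{main}

\begin{remark}
In \cite{Ac} the middle term of \eqref{E.op3} is printed as $+(\nabla\cdot\Pop\dot\Sigma\Sop)^*$. The sign and weight above are those that \eqref{E.rec} produces. Our proof of the Fredholm property and of generic invertibility covers either version.
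\end{remark}

\begin{remark}\label{R.unif}
For given source factors in $\U$, all three constants are uniform for $c,\tilde c$ in small sets of $C^2(\cO)$, as stated in \cite{Ac}. The proof there also lets the factors follow $\tilde c$, asserting that they depend continuously on $\tilde c\in C^2$. In the norm of Main Theorem \ref{M3} this fails, because the $C^1$ norm of
\[
\ddot\Sigma|_{t=0}=\tfrac{2-n}{2}\nabla_g(\sigma_0\tilde c^2+\Sigma_0\cdot\nabla\tilde c^2)
\]
involves three derivatives of $\tilde c$. For $n=2$ we prove this stronger uniformity by another route; it is the last sentence of Main Theorem \ref{M1}. For $n\ge3$ we do not obtain it from closeness in $C^2$ alone. By the Arzel\`a--Ascoli theorem, it does follow from our results when $\tilde w$ also stays bounded in $C^5(\overline Q)$.
\end{remark}

\section{Proof of Main Results}\label{S.proof}

In each theorem the operator acting on the unknown has the form $T=D+K$. The part $D$ is invertible and involves only the source factors at $t=0$. The part $K$ is linear in their time derivatives, and is compact by Lemma \ref{L.compact} below.

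\begin{proof}[Proof of Main Theorem \ref{M1}]
Take $D=\sigma_0$ and $K=(\Pop\dot\sigma\Sop)^*$. By Lemma \ref{L.compact}(a), $T$ and $T^*$ are Fredholm. Let $\U$ be the set of $\sigma$ for which they are invertible. It is open, since $\sigma\mapsto T$ is linear and bounded.

Replacing $\sigma$ by $\sigma_0+r(\sigma-\sigma_0)$, with $r$ real, turns $T$ into $D+rK$. This operator is invertible unless $-1/r$ is an eigenvalue of the compact operator $KD^{-1}$. Nonzero eigenvalues are isolated, so it is invertible for all $r\ne1$ near $1$. Hence $\U$ is dense.

If $n=2$, then $\Sigma=0$ and \eqref{E.rec} reads $Tf=-\Cop^*\dot m$. This gives uniqueness and the estimate, with $C=\|T^{-1}\|\,\|\Cop\|$. Under both kinds of perturbation in the statement, Lemma \ref{L.cont} shows that $\|\Cop\|$ stays bounded and $T$ changes little in norm. So $C$ stays bounded.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M2}]
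The $n+1$ equations \eqref{E.rec} say that $M_0+K$ maps $(\nabla f,f)$ to $(-\Cop^*\dot m_i)_i$. Multiplication by $D=M_0$ is invertible by Cramer's rule. The preceding proof now applies with $M$ in place of $\sigma$.
\end{proof}

For the third theorem we invert $D$ by the classical method of characteristics; compare \cite{Bar}.

\begin{lemma}\label{L.flow}
Under Assumption \ref{A.flow}, $\Hsp$ embeds in $H^0(\Omega)$ and contains every $v\in C^1(\cO)$ with $v|_\Gamma=0$. The operator $D=\Sigma_0\cdot\nabla+\sigma_0:\Hsp\to H^0(\Omega)$ is invertible. As an operator on $H^0(\Omega)$, its inverse is locally bounded and strongly continuous in $(\sigma_0,\Sigma_0)\in C(\cO)\times C^1(\cO)^n$.
\end{lemma}

\begin{proof}
The integral curves through $\partial\Gamma$ fill a null set, because $\dim\partial\Gamma=n-2$. The other curves meet $\partial\Omega$ only at their two ends, transversally. Their interior points form an open set $O$ of full measure, on which the travel time $\ell(x)\le L$ from $\Gamma$ is $C^1$. With $x_s$ denoting the flow, put
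\[
Vh(x)=\int_0^{\ell(x)}h(x_{-s})\,ds .
\]
The Jacobian of the flow lies between the two numbers $\exp(\pm L\|\nabla\cdot\Sigma_0\|_\infty)$, so $V$ is bounded on $H^0$.

If $v\in C^1(\cO)$ vanishes on $\Gamma$, then $v=V(\Sigma_0\cdot\nabla v)$. Conversely, if $h\in C^1_c(O)$, then $Vh$ belongs to $C^1(\cO)$, vanishes near $\overline\Gamma$, and solves $\Sigma_0\cdot\nabla Vh=h$. By mollification $Vh\in\Hsp$. Such $h$ are dense, so the isometry $\Sigma_0\cdot\nabla:\Hsp\to H^0$ is onto, with inverse $V$. This proves the claims about $\Hsp$.

Next, $|(\sigma_0V)^jh|\le\|\sigma_0\|_\infty^jL^{j-1}V|h|/(j-1)!$ for $j\ge1$. Hence the series $D^{-1}=V\sum_{j\ge0}(-\sigma_0V)^j$ converges, locally uniformly in the coefficients. For $h\in C(\cO)$ and $x\in O$, transversality makes $Vh(x)$ continuous in $\Sigma_0$. By dominated convergence $V$ is strongly continuous, and then so is $D^{-1}$.
\end{proof}

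\begin{proof}[Proof of Main Theorem \ref{M3}]
Let $K$ be the sum of the last two terms in \eqref{E.op3}. By Lemma \ref{L.compact} it is compact on $H^0(\Omega)$ and norm continuous in $(\sigma,\Sigma)$. So $T=(I+KD^{-1})D$ is Fredholm, and it is invertible exactly when $I+D^{-1}K$ is invertible on $H^0(\Omega)$. Since $D^{-1}$ is strongly continuous and $K$ is compact, $D^{-1}K$ is norm continuous. Thus the set $\U$ on which $T$ is invertible is open. It is dense by the deformation used above, applied to both $\sigma$ and $\Sigma$.

By \eqref{E.parts} below, $\Pop\dot\Sigma\Sop\phi=-\Pop(\ddot\Sigma\xi)$ lies in $H^1(\Omega)^n$ and vanishes on $\partial\Omega\setminus\Gamma$. As $f$ vanishes on $\Gamma$, we can integrate $\la\nabla f,\Pop\dot\Sigma\Sop\phi\ra$ by parts with no boundary term. Then \eqref{E.rec} becomes $Tf=-\Cop^*\dot m$. We conclude as in Main Theorem \ref{M1}, noting that $D$ and the space $\Hsp$ do not change while $\alpha$ is fixed.
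\end{proof}

We now prove the compactness on which all three theorems rest.

\begin{lemma}\label{L.compact}
The operator $\Pop a\Sop$ is compact
\begin{itemize}
\item[(a)] from $H^0(\Omega)$ to $H^0(\Omega)$ if $a\in C(\overline Q)$;
\item[(b)] from $H^0(\Omega)$ to $H^1(\Omega)$ if $a\in C^1([0,\tau];C^1(\cO))$.
\end{itemize}
In each case its norm is at most a constant times the norm of $a$.
\end{lemma}

\begin{proof}
If $a$ is $C^1$ in time, \eqref{E.ends} gives
\begin{equation}\label{E.parts}
\Pop a\Sop\phi=\Pop(a\dot\xi)=-\Pop(\dot a\xi).
\end{equation}
The norm bound is clear in (a) and follows from \eqref{E.parts} in (b). Let $\phi_k\wto\phi$. Then
\begin{equation}\label{E.weak}
\zeta_k\wto\zeta\ \text{ in }Z,\qquad \xi_k\wto\xi\ \text{ in }H^1(Q).
\end{equation}

(a) By the norm bound we may take $a$ smooth. Rellich's theorem gives $\xi_k\to\xi$ in $H^0(Q)$, so $\Pop(\dot a\xi_k)\to\Pop(\dot a\xi)$ in $H^0(\Omega)$.

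(b) Take the gradient of \eqref{E.parts}. The term $\Pop(\xi_k\nabla\dot a)$ converges as in (a). In the term $\Pop(\dot a\nabla\xi_k)$, approximate $\dot a$ uniformly by polynomials in $t$ with coefficients in $C(\cO)$. It remains to show that the weakly convergent sequence $v_k=\Pop(t^j\xi_k)$ converges strongly in $H^1(\Omega)$.

After one integration by parts, $A_cv_k=\Pop(t^j\ddot\xi_k)$ is bounded in $H^0(\Omega)$. The trace $\Pop(t^j\zeta_k)$ of $v_k$ is bounded in $H^1(\partial\Omega)$. By Rellich's theorem these two sequences converge in $H^{-1}(\Omega)$ and $H^{1/2}(\partial\Omega)$. Now apply the Lax--Milgram estimate
\[
\|v\|_{H^1(\Omega)}\lesssim\|A_cv\|_{H^{-1}(\Omega)}+\|v\|_{H^{1/2}(\partial\Omega)} .\qedhere
\]
\end{proof}

This completes the proofs for fixed speeds. The last two lemmas give the uniformity of the constants.

\begin{lemma}\label{L.cont}
Near a speed satisfying Assumption \ref{A.gcc}, the norm $\|\Cop\|$ is bounded and the following hold.
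\begin{itemize}
\item[(a)] In both cases of Lemma \ref{L.compact}, $\Pop a\Sop$ is norm continuous in $(c,a)$, with $c\in C^2(\cO)$.
\item[(b)] If $n=2$ and $\sigma$ is generated by $\tilde c$ as in Main Theorem \ref{M1}, then $\Pop\dot\sigma\Sop$ is norm continuous on $H^0(\Omega)$ as a function of $(c,\tilde c)\in C^2(\cO)^2$.
\end{itemize}
The operators $K$ inherit this continuity, since $\rho\in C^2(\cO)$ is continuous in $c$.
\end{lemma}

\begin{proof}
By Lemma \ref{L.unif} below, the maps $\phi\mapsto\zeta$ and $\phi\mapsto\xi$ are bounded uniformly in the speed. This bounds $\Cop$, and allows us to fix $a$ in (a).

(a) Let $c_k\to c$ and $\phi_k\wto\phi$, and let $\zeta_k$ be the least norm control for $c_k$ and $\phi_k$. Any weak limit point $\zeta$ satisfies $E_c\zeta=(0,\phi)$. If $\theta\in\ker E_c$, then $E_{c_k}\theta\to0$, so Lemma \ref{L.unif} gives $\theta_k\to0$ with $\theta-\theta_k\in\ker E_{c_k}$. By minimality $\zeta_k\perp\theta-\theta_k$, and hence $\zeta\perp\theta$. So $\zeta$ is the least norm control for $c$ and $\phi$, and \eqref{E.weak} holds.

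The proof of Lemma \ref{L.compact} now shows that $\Pop a\Sop_{c_k}\phi_k\to\Pop a\Sop_c\phi$ strongly. The only change is an extra term $(A_c-A_{c_k})v_k$, which tends to zero in $H^{-1}$. Hence $\Pop a(\Sop_{c_k}-\Sop_c)\phi_k\to0$ for all such sequences. By weak compactness of the unit ball, this is convergence in norm.

(b) By \eqref{E.ends}, $\nabla\Pop(a\dot\xi)=\Pop(\dot\xi\nabla a-\dot a\nabla\xi)$ for $a\in H^1(Q)$. This is the Jacobian structure familiar from Wente's inequality. Since $W^{1,1}\subset H^0$ in two dimensions,
\[
\|\Pop a\Sop\|\lesssim\|a\|_{H^1(Q)} .
\]
In view of (a), it suffices to show that $\dot\sigma\in H^1(Q)$ is continuous in $\tilde c$. The function $\tilde c^2\dot\sigma=\partial_t^3\tilde w$ solves the wave equation with speed $\tilde c$, Dirichlet data $\partial_t^3\gamma$ and Cauchy data $(A_{\tilde c}\tilde\beta,A_{\tilde c}^2\alpha)$. The compatibility conditions hold because $\partial_t^2\tilde w=\tilde c^2\sigma$ implies $\tilde w\in C^3([0,\tau];C(\cO))$. As $A_{\tilde c}=\tilde c^2\Aop_g$, the Cauchy data are continuous in $\tilde c\in C^2$ with values in $H^1\times H^0$. The continuous dependence recalled in Section \ref{S.control} finishes the proof.
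\end{proof}

The final lemma concerns control theory alone. Inequality \eqref{E.stable} in its proof is the stable observability of Liu and Oksanen \cite{LO}, who obtained it under a convexity hypothesis. We deduce it from Theorem \ref{T.obs} by placing a whole sequence of speeds in one metric with an extra variable. The second step follows Ervedoza and Zuazua \cite{EZ}.

\begin{lemma}\label{L.unif}
Let $c$ satisfy Assumption \ref{A.gcc}. For all $c'$ in a $C^2$ neighborhood of $c$, the map $E_{c'}:Z\to H^1_0(\Omega)\times H^0(\Omega)$ has a right inverse, with norm bounded independently of $c'$.
\end{lemma}

\begin{proof}
Take $\Gamma'$ and $\tau'$ as after Assumption \ref{A.gcc}, and an interval $J\Subset(0,\tau)$ longer than $\tau'$. Let $0\le\chi\in C_c^\infty((0,\tau)\times\Gamma)$ equal $1$ on $J\times\Gamma'$.

\emph{Step 1.} We claim that, uniformly for $c'$ near $c$, free waves satisfy
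\begin{equation}\label{E.stable}
|y|^2\lesssim\la\chi Ny,Ny\ra .
\end{equation}
Otherwise there are speeds $c_k\to c$ and free waves $y_k$ with $|y_k|=1$ and $Ny_k\to0$ in $H^0(J\times\Gamma')$. Every weak limit vanishes by Theorem \ref{T.obs}, so $y_k\to0$ in $H^0(Q)$.

Choose $\varepsilon>0$ with $(\tau')^2+16\varepsilon^2<|J|^2$. Choose a smooth domain $\hat\Omega$ with
\[
\Omega\times[-\varepsilon,\varepsilon]\subset\hat\Omega\subset\Omega\times(-2\varepsilon,2\varepsilon),
\]
give it the metric $c^{-2}g+ds^2$ and the weight $\mu$, and put
\[
\hat\Gamma=\partial\hat\Omega\setminus\big((\partial\Omega\setminus\Gamma')\times[-\varepsilon/2,\varepsilon/2]\big).
\]
Consider a ray with no nondiffractive contact with $\hat\Gamma$. It can be deflected only on the cylindrical part of the boundary. So $ds/dt$ is constant, and the ray projects to a ray of $\cO$ or to a point. The projection has no nondiffractive contact with $\Gamma'$, since such a contact would lift to one with $\hat\Gamma$. Its length is therefore at most $\tau'$, and the original ray has length at most $((\tau')^2+16\varepsilon^2)^{1/2}<|J|$. Thus Theorem \ref{T.obs} applies to $\hat\Omega$, $\hat\Gamma$ and $J$.

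Fix $q_k\in C_c^\infty(-\varepsilon/2,\varepsilon/2)$ with disjoint supports, and smooth $p_k$ with $\|p_k\|_{H^0}=1$ such that $q_k=1$ near $\operatorname{supp}p_k$. Replace $(c_k,y_k)$ by a subsequence converging so fast that $\|p_k''\|_{H^0}\|y_k\|_{H^0(Q)}\to0$ and that
\[
\hat c(x,s)=c(x)+\sum_kq_k(s)\big(c_k(x)-c(x)\big)
\]
is as close to $c$ in $C^2$ as Theorem \ref{T.obs} requires.

For the single metric $\hat c^{-2}g+ds^2$, the functions $p_k(s)y_k(t,x)$ have zero Dirichlet data and energy norm at least $1$. Their sources $-p_k''y_k$ and their Neumann traces on $J\times\hat\Gamma$ tend to zero in $H^0$. Subtracting the solutions with these sources and zero data, we obtain free waves that contradict Theorem \ref{T.obs}. This proves \eqref{E.stable}.

\emph{Step 2.} Let $(\phi_0,\phi_1)$ be a unit vector in $H^1_0\times H^0$. All bounds below are uniform in $c'$. By Green's formula, $E_{c'}\zeta=(\phi_0,\phi_1)$ if and only if
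\begin{equation}\label{E.dual}
\la\zeta,Ny\ra=\Lambda(y):=\la\phi_1,y(0)\ra-\la\phi_0,\dot y(0)\ra\qquad\text{for all free waves }y .
\end{equation}
By \eqref{E.stable} and the Riesz theorem, \eqref{E.dual} has a solution $\zeta=\chi Nz$, where $z$ is a free wave with $|z|\lesssim1$. It remains to bound $\zeta$ in $Z$.

Let $d_hy=(y(\cdot+h)-y(\cdot-h))/2h$. Then $\Lambda(d_hy)$ is the mean over $|t|<h$ of $\la\phi_1,\dot y(t)\ra-\la\phi_0,A_{c'}y(t)\ra$, so $|\Lambda(d_hy)|\lesssim|y|$. Take $y=d_hd_hz$ in \eqref{E.dual}. Since $d_h$ is antisymmetric and $[d_h,\chi]$ is bounded on $H^0$ uniformly in $h$, we get
\[
|d_hz|^2\lesssim\la\chi Nd_hz,Nd_hz\ra\lesssim|d_hz| .
\]
Hence $\dot z$ is a free wave with $|\dot z|\lesssim1$. This bounds $\partial_tNz$ in $H^0$. Since $A_{c'}z=\ddot z$, it also bounds $z$ in $C([0,\tau];H^2)$.

Finally, let $Y$ be a smooth vector field on $\cO$ tangent to $\partial\Omega$. Then $Yz$ is a finite energy solution with zero Dirichlet data and source $[Y,A_{c'}]z\in H^0(Q)$. So $NYz$ is bounded in $H^0$. The same holds for $YNz$, which differs from it by traces of first derivatives of $z$. Therefore $\|\chi Nz\|_Z\lesssim1$.
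\end{proof}

\end{document}
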